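# The exact range of symplectic Schur–Weyl duality over finite fields and commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipper, Doty and Hu proved that, over an infinite field, the Brauer algebra $B_n(-2m)$ maps onto the centralizer of $Sp_{2m}$ on $V^{\otimes n}$. We determine exactly when this holds over every field and every commutative Noetherian ring. For $Sp_{2m}(\mathbb F_q)$ with $q$ odd it holds if and only if $2n<(2m+1)(q-1)$. For $q$ even, and for $GSp_{2m}(\mathbb F_q)$, it holds if and only if $n<(m+1)(q-1)$. In the first degree where it fails, exactly one explicit operator is missing. We also find the exact range of the other half of the duality, and sharp results for the finite general linear and orthogonal groups.

## 1. Introduction

Let $R$ be a nonzero commutative ring and let $m,n\ge1$. Let $V=V_R$ be the free module with basis $v_{\pm1},\dots,v_{\pm m}$. Give it the alternating form with $(v_i,v_{-i})=1=-(v_{-i},v_i)$ for $i>0$, all other pairings of basis vectors being zero. A similitude $h\in GSp(V)$ has a multiplier $\nu(h)\in R^\times$, defined by $(hu,hw)=\nu(h)(u,w)$.

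The Brauer algebra $B_n=B_n(-2m)$ acts on $V^{\otimes n}$. On the factors $i,i+1$, the generator $s_i$ acts by minus the interchange, and $e_i$ acts by
$$u\otimes w\mapsto (u,w)\sum_{j=1}^m(v_{-j}\otimes v_j-v_j\otimes v_{-j}).$$
For any group $H$ with $Sp(V)\le H\le GSp(V)$ we obtain homomorphisms
$$\varphi:B_n^{\rm op}\to \operatorname{End}_{H}(V^{\otimes n}),\qquad \psi:RH\to \operatorname{End}_{B_n}(V^{\otimes n}).$$
Throughout, $H$ is an abstract group of matrices over $R$, not a group scheme.

### Previous results

Over $\mathbb C$ the duality goes back to Brauer [Br]. Over any **infinite** field, Dipper, Doty and Hu [DDH] proved that $\varphi$ is onto, and bijective for $m\ge n$. They deduced the surjectivity of $\psi$ from work of Oehms [Oe]. See also [DP, Ta]. Later work treats orthogonal groups [DH], quantum groups [Hu], the kernel of $\varphi$ over $\mathbb Z$ [BEG], and partially harmonic tensors [WX]. The surjectivity theorems in these papers concern infinite fields or integral forms. They do not determine the centralizer of a finite group.

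The best results I know over finite fields are for $GL_d$.

* Benson and Doty [BD] proved that both halves of classical Schur–Weyl duality hold over $\mathbb F_q$ if $n<q$. They proved that the symmetric group algebra also maps onto the centralizer if $n<d$. They showed that this last surjectivity fails for $d=2$, $q$ prime and $n$ sufficiently large.
* Cruz [Cr] extended the first result to rings containing $n+1$ elements with invertible differences. He showed that the duality fails over every finite field for large $n$, and left the intermediate range open [Cr, Remarks 4.2].

Their interpolation argument applies equally to symplectic groups, so I regard the range $n<q$ as known.

### New results

For $R=\mathbb F_q$, put
$$\epsilon=\epsilon(H)=\begin{cases}0&\text{if $q$ is odd and $\nu(h)$ is a square in $\mathbb F_q$ for every }h\in H,\\ 1&\text{otherwise,}\end{cases}$$
$$n_0=\tfrac12(2m+1+\epsilon)(q-1).$$

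**Theorem A.** *Let $R=\mathbb F_q$. Then $\varphi$ is surjective if and only if $n<n_0$. For $n=n_0$,*
$$\operatorname{End}_H(V^{\otimes n})=\operatorname{im}\varphi\ \oplus\ \mathbb F_q\Theta,\qquad \Theta(u_1\otimes\cdots\otimes u_n)=\sum_{v\in V}(v,u_1)\cdots(v,u_n)\,v^{\otimes n}.$$

Thus the range of validity grows like the product $mq$.

**Theorem B.** *Let $R=\mathbb F_q$. Then $\psi$ is surjective if and only if $n<q+\epsilon$ and $(m,q,n)\ne(1,2,2)$.*

Now let $R$ be arbitrary, and let $\mathfrak m$ be a maximal ideal whose residue field has finite order $q_{\mathfrak m}$. The image of $H$ modulo $\mathfrak m$ contains $Sp_{2m}(R/\mathfrak m)$ (see §2), so it has an invariant $\epsilon_{\mathfrak m}$ as above. Call such an ideal *small* if
$$2n\ge(2m+1+\epsilon_{\mathfrak m})(q_{\mathfrak m}-1).$$

**Theorem C.**

1. *If $R$ is Noetherian, $\varphi$ is surjective if and only if no small ideal is an associated prime of $R$.*
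2. *For any $R$, $\varphi$ is surjective if $R$ has no small ideal or is an infinite domain. If $m\ge n$, then $\varphi$ is an isomorphism over every commutative ring.*
3. *For any $R$, $\psi$ is surjective if and only if every maximal ideal $\mathfrak m$ of finite index satisfies $n<q_{\mathfrak m}+\epsilon_{\mathfrak m}$ and $(m,q_{\mathfrak m},n)\neq(1,2,2)$.*

The method also gives the sharp form of the Benson–Doty theorems and settles the range left open by Cruz.

**Theorem D.** *Let $V=\mathbb F_q^d$ with $d\geq 2$.*

1. *The map $\mathbb F_q\mathfrak S_n\to\operatorname{End}_{GL(V)}(V^{\otimes n})$ is onto if and only if $n<d(q-1)$.*
2. *The map $\mathbb F_qGL(V)\to\operatorname{End}_{\mathfrak S_n}(V^{\otimes n})$ is onto if and only if $n\le q$ and $(d,q,n)\ne(2,2,2)$.*
3. *Let $q$ be odd, let $d\ge3$, and give $V$ any nondegenerate quadratic form. Then $B_n(d)$ maps onto $\operatorname{End}_{O(V)}(V^{\otimes n})$ if and only if $2n<(d-1)(q-1)$.*

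The main step is Proposition 4.1. It shows that an invariant tensor of the finite symplectic group which is not invariant under the algebraic group has a term containing every basis vector at least $q-1$ times.

## 2. Quoted results and conventions

We use the following published results.

* **(F1)** Over an infinite field $K$, the image of $\varphi$ is $\operatorname{End}_{Sp(V_K)}(V_K^{\otimes n})$, and $\varphi$ is injective if $m\ge n$ [DDH, Theorem 1.4].
* **(F2)** Over an algebraically closed field $K$, $\operatorname{End}_{B_n}(V_K^{\otimes n})$ is spanned by the $h^{\otimes n}$ with $h\in Sp(V_K)$ [DDH, Proposition 1.3 and (1.1)].
* **(F3)** The dimension of $\operatorname{End}_{B_n}(V_K^{\otimes n})$ is the same for all fields $K$ [Oe], [DDH, Corollary 2.7].
* **(F4)** Over an algebraically closed field, the maps in Theorem D(1) and D(2) are onto for all $n$ [DP, Gr]. In odd characteristic so is the map in D(3) [DH]. This is used only for Theorem D.

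Write $\tau_v(c)$ for the transvection $w\mapsto w+c(v,w)v$. Over any field, $Sp(V)$ is generated by its root elements
$$\tau_{v_x}(c),\qquad \tau_{v_x+v_y}(c)\,\tau_{v_x}(-c)\,\tau_{v_y}(-c)\quad(y\ne\pm x).$$
Hence it is generated by the $\tau_v(c)$ with $v$ in the finite set $\Omega=\{v_x\}\cup\{v_x+v_y:y\neq\pm x\}$. These generators lift from $R/\mathfrak m$ to $R$, so $Sp_{2m}(R)\to Sp_{2m}(R/\mathfrak m)$ is onto.

Except in §6, the ground field is $\mathbb F_q$, its algebraic closure is $k$, and
$$t=q-1.$$
As in the Chevalley–Warning theorem, we use the power sums
$$\sum_{c\in\mathbb F_q}c^a=\begin{cases}-1&\text{if $a$ is a positive multiple of $t$},\\ 0&\text{for all other } a\geq 0.\end{cases}\tag{2.1}$$

## 3. Three lemmas on words

Fix a basis of a vector space and call its elements *letters*. The basis tensors of a tensor power are then *words*. The *content* of a word is the family $(a_x)$, where $a_x$ is the number of occurrences of $x$. Every tensor is the sum of its content components.

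For distinct letters $x,y$, let $D^{(j)}_{x,y}$ send a word to the sum of all words obtained by changing exactly $j$ of its $y$'s into $x$'s. Say that $x,y$ are *exchangeable* in a tensor $g$ if interchanging one $x$ and one $y$ in a word never changes its coefficient in $g$.

The first lemma is a truncated relative of the two-row case of James's kernel intersection theorem [Ja, §17].

**Lemma 3.1.** *Let $g\neq0$ have a single content $(a_z)$, and suppose $D^{(j)}_{x,y}g=0$ for $1\le j\le t$. Then $a_x\ge\min(a_y,t)$. If $a_x=t<a_y$, then $x,y$ are exchangeable in $g$.*

*Proof.* Put $a=a_x$. We may assume $a<a_y$ and $a\le t$. Take any word $w$ of the given content. Choose a set $X$ of $2a+1$ positions, consisting of all the positions of $x$ and any $a+1$ positions of $y$.

For $T\subseteq X$, let $w_T$ be the word that has $x$ on $T$, has $y$ on $X\setminus T$, and agrees with $w$ elsewhere. Writing $g(\cdot)$ for coefficients, put
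$$P(T)=\sum_{Z\subseteq T,\ |Z|=a}g(w_Z).$$
If $|T|=a+j$, this is the coefficient of $w_T$ in $D_{x,y}^{(j)}g$. So $P(T)=0$ for $a<|T|\le a+t$.

For $Z\subseteq X$ with $|Z|=a$, inclusion–exclusion gives
$$\sum_{Y\subseteq Z}(-1)^{|Y|}P(X\setminus Y)=\sum_{Z'\subseteq X,\ |Z'|=a}g(w_{Z'})\sum_{Y\subseteq Z\setminus Z'}(-1)^{|Y|}=g(w_Z).$$
Each set $X\setminus Y$ on the left has between $a+1$ and $2a+1$ elements.

If $a<t$, every term on the left vanishes. Then $g(w)=0$ for every $w$, a contradiction. If $a=t$, only the term $Y=\varnothing$ can survive. Then $g(w_Z)=P(X)$ is independent of $Z$. Since $X$ can be chosen to contain any given position of $y$, the two letters are exchangeable. ∎

Now give each letter an integer degree, and grade words additively.

**Lemma 3.2.** *Let $u(c)=1+\sum_{j\ge1}c^jX_j$ be a polynomial family of operators, with $X_j$ homogeneous of degree $j\delta$ for a fixed $\delta>0$. Suppose $f\ne0$ and $u(c)f=f$ for all $c\in\mathbb F_q$. Then the nonzero component $f'$ of $f$ of lowest degree satisfies $X_jf'=0$ for $1\le j\le t$.*

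*Proof.* The functions $c,c^2,\dots,c^t$ on $\mathbb F_q$ are linearly independent, and $c^{j+t}=c^j$ for $j\ge1$. Hence $\sum_{r\ge0}X_{j+rt}f=0$ for $1\le j\le t$. The component of this sum in degree $\deg f'+j\delta$ is $X_jf'$. ∎

**Lemma 3.3.** *Let $z$ be a letter and $X=D^{(j)}_{x,y}+X'$. Assume either that $X'=0$, or that $z\notin\{x,y\}$ and $X'$ strictly increases the number of $z$'s. Suppose $Xf'=0$, and let $g$ be a nonzero content component of $f'$ with $a_z$ as small as possible. Then $D^{(j)}_{x,y}g=0$.*

*Proof.* The operator $D^{(j)}_{x,y}$ sends distinct contents to distinct contents. This settles the case $X'=0$. In the other case, apply the same observation to the part of $Xf'$ with exactly $a_z$ copies of $z$, to which $X'$ contributes nothing. ∎

We also use the following observation.

**(∗)** Suppose $u(1)f=f$, where $u(c)=1+\sum_{j\geq 1} c^jX_j$. If the tensors $X_jf$ lie in distinct components of some grading, they all vanish. Hence $u(c)f=f$ for every $c\in k$. This applies to a weight vector $f$ and a root subgroup $u$.

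## 4. Proof of Theorem A

The letters are $\pm1,\dots,\pm m$. A word of content $(a_x)$ has *weight* $\mu\in\mathbb Z^m$, where $\mu_i=a_i-a_{-i}$. Put $|\mu|=\sum_i|\mu_i|$.

Let $f\in V^{\otimes N}$ be fixed by the finite group $Sp(V)$. Write $f=\sum f_\mu$ and $\Lambda(f)=\{\mu:f_\mu\ne0\}$. Invariance under the diagonal matrices gives $\Lambda(f)\subseteq t\mathbb Z^m$. Invariance under the monomial matrices shows that $\Lambda(f)$ is stable under permutations and sign changes of coordinates. If $f$ has weight zero, it is fixed by $Sp(V_k)$, by (∗).

**Proposition 4.1.** *Suppose $f$ is not of weight zero, and put*
$$b=\max\{|\mu_i|:\mu\in\Lambda(f),\ 1\le i\le m\}.$$
*Choose any $\mu\in\Lambda(f)$ and $i$ with $\mu_i=-b$. Let $g$ be a nonzero content component of $f_\mu$ with $a_i$ as small as possible. Then*
$$D^{(j)}_{x,-i}\,g=0\qquad(x\ne-i,\ 1\le j\le t),\tag{4.1}$$
*and $a_x\ge t$ for every letter $x$. Consequently*
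$$N\ \ge\ 2mt+|\mu|.\tag{4.2}$$
*If equality holds, then $\min(a_r,a_{-r})=t$ for all $r$, so $\mu$ determines the content of $g$.*

*Proof.* We may take $i=1$. Grade words by the first coordinate of their weight. Then $-b$ is the lowest degree occurring in $f$.

For $x\ne-1$ consider the root element $u_x(c)$ given as follows, with all other basis vectors fixed:
$$u_1(c):\ v_{-1}\mapsto v_{-1}+cv_1;$$
$$u_x(c):\ v_{-1}\mapsto v_{-1}+cv_x,\quad v_{-x}\mapsto v_{-x}+c\operatorname{sgn}(x)v_1\qquad(x\ne\pm1).$$
Write $u_x(c)^{\otimes N}=\sum_jc^jX_j$. The operator $X_j$ shifts weights by $j$ times a root. Its degree is $2j$ if $x=1$, and $j$ otherwise.

Let $1\le j\le t$. By Lemma 3.2, $X_j$ kills the component of $f$ of degree $-b$. It therefore kills each weight component of that tensor, including $f_\mu$.

If $x=1$, then $X_j=D^{(j)}_{1,-1}$. Otherwise $X_j$ is $D^{(j)}_{x,-1}$ plus terms that increase the number of $1$'s. Lemma 3.3, with $z=1$, gives (4.1).

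Since $b$ is a positive multiple of $t$, we have $a_{-1}=a_1+b\ge t$. Lemma 3.1 now gives $a_x\ge t$ for every other letter. The remaining claims follow from
$$N=|\mu|+2\sum_{r=1}^m\min(a_r,a_{-r}).\qquad∎$$

From now on $N=2n$. Identify $V\otimes V$ with $\operatorname{End}(V)$ by $u\otimes w\mapsto(w,\cdot)u$, and hence identify $V^{\otimes2n}$ with $\operatorname{End}(V^{\otimes n})$. Conjugation by a similitude $h$ becomes $\nu(h)^{-n}h^{\otimes2n}$.

The image of $\varphi$ commutes with extension of scalars. So (F1) and the remarks before Proposition 4.1 give:
$$f\in\operatorname{End}_H(V^{\otimes n})\text{ lies in }\operatorname{im}\varphi\iff f\text{ has weight zero}.\tag{4.3}$$

**Step 1: surjectivity for $n<n_0$.** Let $f\in\operatorname{End}_H(V^{\otimes n})$. We claim that every nonzero $\mu\in\Lambda(f)$ satisfies
$$|\mu|\ge(1+\epsilon)t.\tag{4.4}$$
As $|\mu|$ is a positive multiple of $t$, it suffices to show that $|\mu|=t$ forces $\epsilon=0$.

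Suppose $|\mu|=t$. Since $|\mu|\equiv2n\pmod2$, the number $q$ is odd. Also $\mu$ has a single nonzero coordinate, equal to $\pm t$.

Let $\lambda\in\nu(H)$. Because $H\supseteq Sp(V)$, it contains the similitude $v_i\mapsto\lambda v_i$, $v_{-i}\mapsto v_{-i}$ $(i>0)$. Conjugation by this element multiplies $f_\mu$ by $\lambda^{(\sum\mu_i)/2}=\lambda^{\pm t/2}$. Hence $\lambda^{t/2}=1$, so $\lambda$ is a square. This proves (4.4).

If $f\notin\operatorname{im}\varphi$, then (4.2)–(4.4) give $2n\ge(2m+1+\epsilon)t=2n_0$.

**Step 2: failure for $n\ge n_0$.** For $n=n_0$, the operator $\Theta$ corresponds to $\sum_{v\in V}v^{\otimes2n_0}$. This tensor is fixed by $h^{\otimes 2n_0}$ for every $h\in GL(V)$. By the definitions of $\epsilon$ and $n_0$, we have $\nu(h)^{n_0}=1$ for $h\in H$. So $\Theta$ commutes with $H$.

Fix a word $w_0$ with $(2+\epsilon)t$ copies of $-1$ and $t$ copies of every other letter. By (2.1), its coefficient in $\Theta$ is $(-1)^{2m}=1$. Its weight is nonzero, so $\Theta\notin\operatorname{im}\varphi$.

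For $n>n_0$, the operator $\Theta\otimes\mathrm{id}^{\otimes(n-n_0)}$ commutes with $H$ and is not of weight zero. It too lies outside $\operatorname{im}\varphi$.

**Step 3: the centralizer for $n=n_0$.** Let $f$ commute with $H$. After subtracting a multiple of $\Theta$, we may assume that $w_0$ has coefficient zero in $f$. We must show that $f$ has weight zero.

Suppose not, and apply Proposition 4.1 with $i=1$. Equality holds in both (4.2) and (4.4). By the symmetry of $\Lambda(f)$, we may choose $\mu$ so that one of the following holds:

* (i) $\mu=(-(1+\epsilon)t,0,\dots,0)$;
* (ii) $\epsilon=1$, $m\geq 2$ and $\mu=(-t,-t,0,\dots,0)$.

Every letter occurs in $g$. Exchangeability in $g$ is therefore transitive: if $x,y$ and $y,z$ are exchangeable, use the moves $xzy\to yzx\to zyx\to zxy$ on three positions.

In case (i), $g$ has the content of $w_0$. By (4.1) and Lemma 3.1, the letter $-1$ is exchangeable with every other letter. So all words of this content have the same coefficient. That coefficient is zero at $w_0$, contradicting $g\ne0$.

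In case (ii), $g$ is the component of $f$ with $a_{-1}=a_{-2}=2t$ and all other $a_x=t$. Proposition 4.1 also applies to the same $\mu$ with $i=2$. It yields the same $g$, because $\mu$ determines the content. By Lemma 3.1, each of $-1,-2$ is exchangeable with every letter outside $\{-1,-2\}$.

By transitivity, all words of this content have the same coefficient $\gamma\neq0$. Every word of the content of $D^{(1)}_{-2,-1}g$ then has coefficient
$$(2t+1)\gamma=(2q-1)\gamma=-\gamma\ne0$$
in that tensor. This contradicts (4.1), and Theorem A is proved. ∎

## 5. Proof of Theorems B and D(2)

We treat two cases together.

* In the *symplectic case*, $H$ is as before, $G=Sp(V)$ and $\mathbf G=Sp(V_k)$.
* In the *linear case*, $H=G=GL(V)$ and $\mathbf G=SL(V_k)$, with $\dim V=d\geq 2$.

Let $S$ and $A$ be the $k$-spans of the operators $h^{\otimes n}$ for $h\in\mathbf G$ and for $h\in H$, respectively. Every element of $H$ is a scalar multiple of an element of $\mathbf G$, so $A\subseteq S$. By (F2), (F4) and extension of scalars, the map in question is onto exactly when $A=S$.

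The group $\mathbf G$ is generated by families $1+cL$ $(c\in k)$, where $L$ has rank one and $1+cL\in G$ for $c\in\mathbb F_q$. Take the $\tau_v(c)$ with $v\in\Omega$, or the elementary matrices. We call these the *generating families*.

### 5.1 The easy cases

If $n<q$, then $(1+cL)^{\otimes n}$ has degree less than $q$ in $c$. By interpolation it lies in $A$ for every $c\in k$, so $A=S$. This is the argument of [BD]. It works for all $n$ over an infinite field.

A form of degree $n$ in the entries of $h$ is a linear function of $h^{\otimes n}$. So $A\ne S$ if some such form vanishes on $H$ but not on $\mathbf G$. Let $z_1,z_2$ be two entries of the first column. On $\mathbf G$ this column is an arbitrary nonzero vector.

* If $n>q$, use $z_1^{n-q}z_2(z_1^t-z_2^t)$.
* In the symplectic case with $n=q$ and $\epsilon=0$, use $z_1^q-z_1(hv_1,hv_{-1})^{t/2}$.

If $\dim V=q=n=2$, then $\dim A\le6<10=\dim S$, as noted in [BD].

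It remains to prove $A=S$ when $n=q$ and $(\dim V,q)\ne(2,2)$, with $\epsilon=1$ in the symplectic case.

### 5.2 Forms of degree $q$

Submodules of the space of functions on a finite symplectic space have been studied in detail, for example in [Si]. We need only the following fact, which we prove directly.

**Lemma 5.1.** *If $(\dim V,q)\ne(2,2)$, the $\mathbb F_qG$-module $P$ of forms of degree $q$ on $V$ has socle isomorphic to $V^*$.*

*Proof.* Reducing by $z^q=z$ sends distinct monomials of degree $q$ to distinct reduced monomials. So $P$ embeds in the space of functions on $V$. It contains the simple module $V^*$, as the span of the $q$-th powers of the coordinates. It suffices to show that every nonzero submodule $M\subseteq P$ contains a nonzero linear function.

There are a coordinate $y$ and a unipotent subgroup $U\le G$ that fixes $y$ and is transitive on $\{y=1\}$. In the linear case, take the maps $v\mapsto v+y(v)w$ with $y(w)=0$. In the symplectic case, take $y=(v_1,\cdot)$ and the group generated by the $u_x(c)$ of §4.

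The order of $U$ is a power of the characteristic, so $M$ contains a nonzero $U$-fixed form $F$. It has a constant value $\beta$ on $\{y=1\}$.

A polynomial of degree at most $q$ in the other coordinates $z_r$ that vanishes at all $\mathbb F_q$-points has the form $\sum\alpha_r(z_r^q-z_r)$. Apply this to $F|_{y=1}-\beta$ and homogenize. With $\ell=\sum\alpha_rz_r$, we find that, as a function,
$$F=F_y,\qquad\text{where }F_{y'}:=\beta y'+\ell\,(1-y'^{\,t}).$$
If $\ell=0$ we are done. Otherwise $\ell$ and $y$ are independent. Then $F_{y'}\in M$ whenever the pair $(\ell,y')$ is in the $G$-orbit of the pair $(\ell,y)$.

Suppose $q>2$. We may take $y'=y+c\ell$ for any $c\in\mathbb F_q$, using Witt's theorem in the symplectic case. By (2.1),
$$\sum_cF_{y+c\ell}=\ell^{\,q}=\ell.$$

Suppose $q=2$, so that $\dim V\geq 3$. In the linear case, choose $y',y''$ independent modulo $\ell$. In the symplectic case $m\ge2$, and $u_2(1)$ sends $v_{-2}$ to $v_{-2}+v_1$. Both vectors lie in $\ker y$, where $F=\ell$. Hence $\ell(v_1)=0$, which says that $\ell\perp y$ for the induced form on $V^*$. Choose $y',y''\in\ell^\perp$ independent modulo $\ell$.

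In both cases, each of $y'$, $y''$, $y'+y''$ is an allowed replacement for $y$. Thus $M$ contains $F_{y'}+F_{y''}+F_{y'+y''}=\ell$. ∎

### 5.3 The case $n=q$

Let $J$ be the span of the $L^{\otimes q}$, where $L\in\operatorname{End}(V_k)$ has rank one. Then $J\subseteq S$. In the linear case this follows from (F4). In the symplectic case, $((v,\cdot)v)^{\otimes q}$ is the coefficient of $c^q$ in $\tau_v(c)^{\otimes q}$, for any $v\in V_k$. Multiplying on the left by elements of $\mathbf G$ gives all the $L^{\otimes q}$.

The space $J$ is stable under multiplication by $\mathbf G$ on both sides, so it is an ideal of $S$. Modulo $J$, each generating family $(1+cL)^{\otimes q}$ has degree less than $q$ in $c$. Interpolation gives
$$S=A+J.$$

Taking the submatrix indexed by constant words defines a linear map $\chi:S\to\operatorname{End}(V_k)$. It sends $h^{\otimes q}$ to the matrix obtained by raising each entry of $h$ to the $q$-th power. Therefore $\chi$ is an algebra homomorphism, $\chi(J)\ne0$, and $\chi(h^{\otimes q})=h$ for $h\in H$.

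Let $\Gamma(V_k)$ be the span of the $v^{\otimes q}$ with $v\in V_k$. It is dual to $P\otimes k$. The module $V$ is absolutely simple, and socles commute with extension of the perfect field $\mathbb F_q$. So Lemma 5.1 shows that the $kG$-module $\Gamma(V_k)$ has simple head $V_k$. Likewise $\Gamma(V_k^*)$ has simple head $V_k^*$.

Under left and right multiplication by $G\times G$, the module $J$ is the outer tensor product $\Gamma(V_k)\boxtimes\Gamma(V_k^*)$. Its head is therefore the simple module $V_k\boxtimes V_k^*=\operatorname{End}(V_k)$. It follows that $J\cap\ker\chi$ is the unique maximal submodule of $J$.

Suppose $A\ne S$. Then $A\cap J$ is a proper submodule of $J$, so $\chi(A\cap J)=0$. Hence $\chi|_A$ induces an algebra homomorphism
$$\rho:S\to S/J\cong A/(A\cap J)\to\operatorname{End}(V_k).$$
For a generating family, $\rho((1+cL)^{\otimes q})$ is a polynomial in $c$ of degree less than $q$. It agrees with $1+cL$ on $\mathbb F_q$, and hence on $k$. Thus
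$$\rho(h^{\otimes q})=h\qquad\text{for all }h\in H\cup\mathbf G.\tag{5.1}$$

Restrict (5.1) to the diagonal torus of $\mathbf G$. By linear independence of characters, each weight of $V_k$ is a weight of $V_k^{\otimes q}$.

* In the symplectic case this forces $q$ to be odd. Since $\epsilon=1$, some $h\in H$ has nonsquare multiplier. Choose $s\in k$ with $s^2=\nu(h)$.
* In the linear case it forces $d\mid q-1$. Choose $h\in H$ whose determinant generates $\mathbb F_q^\times$, and choose $s\in k$ with $s^d=\det h$.

In both cases $s\notin\mathbb F_q$ and $h=sh_0$ with $h_0\in\mathbf G$. But (5.1) gives $sh_0=\rho(h^{\otimes q})=s^qh_0$, so $s\in\mathbb F_q$. This contradiction proves Theorems B and D(2). ∎

## 6. Proof of Theorem C

Let $E=\operatorname{End}_{\mathbb Z}(V_{\mathbb Z}^{\otimes n})$, and let $C\subseteq E$ be the image of the integral Brauer algebra. We first recall why $C$ is a direct summand of $E$ (compare [DDH, Remark 4.8]).

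The lattice $\bar C=E\cap\mathbb QC$ is a direct summand. Its elements commute with $\tau_v(c)^{\otimes n}$ for $v\in\Omega$ and an indeterminate $c$. So $\bar C\otimes\overline{\mathbb F}_p$ centralizes $Sp_{2m}(\overline{\mathbb F}_p)$, and by (F1) it is spanned by the image of $C$. Thus $\bar C=C+p\bar C$ for every prime $p$, which gives $\bar C=C$.

**Parts 1 and 2.** Write $E=C\oplus C'$. Over $R$, the image of $\varphi$ is $C\otimes R$. Hence $\varphi$ is onto if and only if no nonzero element of $C'\otimes R$ commutes with $H$.

Let $M$ be the quotient of $\operatorname{Hom}_R(C'\otimes R,R)$ by the submodule generated by the linear forms
$$X\mapsto\text{a matrix entry of }Xh^{\otimes n}-h^{\otimes n}X\qquad(h\in H).$$
The module $M$ is finitely generated. For any commutative $R$-algebra $R'$, the module $\operatorname{Hom}_R(M,R')$ consists of the elements of $C'\otimes R'$ that commute with the image of $H$. In particular,
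$$\operatorname{coker}\varphi\cong\operatorname{Hom}_R(M,R).$$

Let $\mathfrak p$ be a prime ideal and $\kappa=\operatorname{Frac}(R/\mathfrak p)$. By Nakayama's lemma, $\mathfrak p\in\operatorname{Supp}M$ if and only if $\operatorname{Hom}_R(M,\kappa)\ne0$. There are two cases.

* Suppose $R/\mathfrak p$ is infinite. An operator over $\kappa$ commuting with $H$ commutes with $\tau_v(c)^{\otimes n}$, for $v\in\Omega$ and infinitely many $c$. It therefore does so identically in $c$. By (F1) it lies in $C\otimes\kappa$. So $\mathfrak p\notin\operatorname{Supp}M$.
* Suppose $R/\mathfrak p$ is finite, and hence a field. By Theorem A, $\mathfrak p\in\operatorname{Supp}M$ if and only if $\mathfrak p$ is small.

Thus $\operatorname{Supp}M$ is exactly the set of small ideals.

If $R$ is Noetherian, part 1 follows from the standard formula [Bo, IV, §1.4]
$$\operatorname{Ass}\operatorname{Hom}_R(M,R)=\operatorname{Supp}M\cap\operatorname{Ass}R.$$

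If $R$ has no small ideal, then $M=0$. If $R$ is an infinite domain, then $M$ is torsion, so $\operatorname{Hom}_R(M,R)=0$.

If $m\ge n$, no ideal is small, because $2n<2m+1$. Moreover, (F1) over $\mathbb Q$ shows that the integral Brauer algebra maps isomorphically onto the summand $C$. So $\varphi$ is also injective over every $R$. This proves part 2.

**Part 3.** The algebra $S_R=\operatorname{End}_{B_n}(V_R^{\otimes n})$ is the kernel over $R$ of an integer matrix, namely the matrix that takes commutators with all Brauer diagrams. By (F3), this matrix has the same rank over every field. Its nonzero elementary divisors are therefore $1$, and $S_R=S_{\mathbb Z}\otimes R$ for every $R$.

Consequently $\operatorname{coker}\psi$ is finitely generated. Its reduction modulo a maximal ideal $\mathfrak m$ is the corresponding cokernel for the image of $H$ over $R/\mathfrak m$. By Nakayama's lemma, $\psi$ is onto if and only if all these reductions vanish. They vanish for infinite residue fields by §5.1, and Theorem B decides the finite ones. ∎

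For example, let $H=Sp_{2m}(R)$. For $R=\mathbb Z/p^r$ with $p$ odd, $\varphi$ is onto exactly when $2n<(2m+1)(p-1)$. For $R=\mathbb Z$, $\varphi$ is always onto, while $\psi$ is onto exactly when $n=1$, or $n=2$ and $m\ge2$.

## 7. Proof of Theorems D(1) and D(3)

### The general linear group

Identify $\operatorname{End}(V^{\otimes n})$ with $V^{\otimes n}\otimes (V^*)^{\otimes n}\subseteq(V\oplus V^*)^{\otimes2n}$. Use letters $i$ for a basis $v_i$ and $\bar i$ for the dual basis $v_i^*$. Weights are given by $\mu_i=a_i-a_{\bar i}$.

Let $f$ be $GL(V)$-invariant. Its weights lie in $t\mathbb Z^d$ and have coordinate sum zero. If $f$ has weight zero, it is $GL(V_k)$-invariant by (∗). It then comes from $\mathbb F_q\mathfrak S_n$ by (F4).

Otherwise, grade by $\mu_1$. By permutation symmetry, the lowest component $f'$ has degree at most $-t$. Choose a nonzero content component $g$ of $f'$ with $a_1$ minimal. Then $a_{\bar1}\ge t$.

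For $x\ne1$, the elementary transformation $v_x\mapsto v_x-cv_1$ acts on the dual basis by $v_1^*\mapsto v_1^*+cv_x^*$. Its coefficient $X_j$ has degree $j$, and equals $D^{(j)}_{\bar x,\bar1}$ plus terms that increase $a_1$. Lemmas 3.2, 3.3 and 3.1 give $a_{\bar x}\ge t$. Therefore
$$n=\sum_xa_{\bar x}\ge dt.$$

Conversely, for $n=dt$ consider the invariant
$$\sum_{v\in V,\ \xi\in V^*}\xi(v)^t\;v^{\otimes n}\otimes\xi^{\otimes n}.$$
Take a word with $a_1=0$, $a_2=2t$, and $t$ copies of every other letter, barred or not. To compute its coefficient, first sum over the first coordinate of $v$. This replaces $\xi(v)^t$ by $-\xi(v_1)^t$. By (2.1), the remaining sum is $\pm1$.

The word has nonzero weight, so this invariant does not come from $\mathbb F_q\mathfrak S_n$. Tensoring with identity maps handles $n>dt$. This proves D(1). ∎

### The orthogonal group

Let $Q$ be the quadratic form, and put $\langle u,w\rangle=Q(u+w)-Q(u)-Q(w)$. Since $d\ge3$, the form is isotropic. So we can write
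$$V=\mathbb F_qe\oplus\mathbb F_qe'\oplus W,\qquad Q(xe+x'e'+w)=xx'+Q(w).$$
Take as letters $e$, $e'$ and a basis of $W$, with degrees $1$, $-1$ and $0$ respectively. Identify $\operatorname{End}(V^{\otimes n})$ with $V^{\otimes2n}$ using the form.

For a basis vector $w$ of $W$, the Eichler transformation $u_w(c)$ is
$$e\mapsto e,\qquad w'\mapsto w'-c\langle w,w'\rangle e\quad(w'\in W),\qquad e'\mapsto e'+cw-c^2Q(w)e.$$
On tensors, its coefficient $X_j$ has degree $j$. It equals $D^{(j)}_{w,e'}$ plus terms that increase $a_e$.

Let $f$ be $O(V)$-invariant. The degrees occurring in $f$ are multiples of $t$. They are symmetric about $0$, because the reflection $e\leftrightarrow e'$ belongs to $O(V)$.

Suppose $f$ has degree zero. By (∗), it is fixed by all $u_w(c)$ with $c\in k$, and by their conjugates under this reflection. These generate the unipotent radicals of the opposite parabolic subgroups stabilizing $ke$ and $ke'$. For $d\ge3$, those two radicals generate $SO(V_k)$. So $f$ is $O(V_k)$-invariant, and it comes from $B_n(d)$ by (F4).

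Otherwise the lowest component of $f$ has degree at most $-t$. In a nonzero content component of it with $a_e$ minimal, we have $a_{e'}\ge t$. Lemmas 3.2, 3.3 and 3.1 give $a_w\ge t$ for each of the $d-2$ basis vectors of $W$. Hence $2n\ge(d-1)t$.

Conversely, $(d-1)t$ is even. For $2n=(d-1)t$ consider the invariant
$$\sum_{v\in V}Q(v)^t\,v^{\otimes2n}.$$
Take a word with no $e$ and with $t$ copies of every other letter. Summing first over the $e$-coordinate replaces $Q(v)^t$ by $-x'^{\,t}$. By (2.1), the coefficient of the word is $\pm1$.

The word has degree $-t\ne0$, so this invariant does not come from $B_n(d)$. Tensoring with identity maps handles larger $n$. This proves D(3). ∎
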